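\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oS}{\overline{S}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[skein module of a handlebody with pages]{On the Kauffman bracket skein module\\ of a handlebody with pages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We glue $I$-bundles over surfaces of genus at least two to a handlebody along arbitrary annuli, and prove that the Kauffman bracket skein module of the result is free over $\Z[A^{\pm1}]$. The same holds for a single surface of genus one if its annulus is incompressible. For every $g\geq2$, we obtain a compact hyperbolic 3-manifold with incompressible boundary which contains a closed, nonseparating, incompressible surface of genus $g$ and has a free skein module. Thus the converse of Przytycki's torsion conjecture is false for manifolds with boundary.
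\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

The Kauffman bracket \cite{Ka88} of a framed link in $S^3$ is computed from two local rules:
\begin{enumerate}
\item $L_\times = A\,L_0+A^{-1}L_\infty$, where $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$;
\item $L\sqcup\hbox{unknot}=(-A^2-A^{-2})\,L$.
\end{enumerate}
Przytycki \cite{Pr91} and Turaev \cite{Tu88} observed that these rules can be imposed in any oriented 3-manifold.

\begin{defi}
Let $\Lambda=\Z[A^{\pm1}]$. The skein module $S(N)$ of an oriented 3-manifold $N$ is the $\Lambda$-module generated by the isotopy classes of framed links in $N$, the empty link included, subject to (1) and (2).
\end{defi}

This module is known to be free for $I$-bundles over surfaces \cite{Pr99}, for lens spaces \cite{HP93}, and for the exteriors of two-bridge knots \cite{Le06}. Gilmer and Harris \cite{GH07} showed that the skein module of the quaternionic manifold becomes free once the cyclotomic polynomials are inverted, and they conjectured that it has no torsion. Mroczkowski \cite{Mr11} proved this for a family of prism manifolds which includes theirs. Much more is now known over $\mathbb{Q}(A)$ (see \cite{GJS23}, \cite{DKS25}), but passing to a field discards the torsion.

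Torsion has been linked to surfaces from the start. Hoste and Przytycki \cite{HP95} found it in $S(S^1\times S^2)$, and Przytycki \cite{Pr99} showed that any nonseparating sphere or torus produces it. He conjectured that $S(N)$ is torsion-free whenever every closed incompressible surface in $N$ is parallel to the boundary \cite[Problem 1.92(E)]{Ki97}.

The evidence has also favored the converse. Belletti and Detcherry \cite{BD25} obtained torsion from large character varieties, and so from surfaces of higher genus. They proved that a Seifert manifold, closed or with boundary, has torsion in its skein module if and only if it contains a closed, two-sided, essential surface which is not parallel to the boundary. This has led to the expectation that such surfaces are exactly the obstruction to freeness. See \cite{BD25}, and \cite{Kal26} for recent work on the closed case.

We will show that this expectation fails for manifolds with boundary, by computing the skein modules of a large class of them.

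A \emph{handlebody} may be disconnected, and its components may be balls. A \emph{page} is an orientable 3-manifold which is an $I$-bundle over a compact connected surface $P$ with $\partial P\neq\emptyset$. The page has \emph{genus at least two} if $P$ contains two disjoint once-punctured tori. To \emph{attach} pages to a handlebody $H$, we choose at least one boundary circle of the base of each page. We then identify the annuli over these circles with disjoint annuli in $\partial H$, reversing orientation.

\begin{thm}
\label{thm:main}
Let $M$ be obtained from a handlebody by attaching finitely many pages of genus at least two. Then $S(M)$ is a free $\Lambda$-module.
\end{thm}

There is no condition on the annuli. When the handlebody is a union of solid tori, the theorem applies to books of $I$-bundles. When the annuli come from a Heegaard diagram, it says that all torsion disappears if each 2-handle is replaced by a thickened surface of genus two.

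Genus two cannot be lowered. A once-punctured torus attached along a nonseparating meridian gives a nonseparating torus, and hence torsion. For a single page, meridians are the only obstacle.

\begin{thm}
\label{thm:one}
Let $H$ be a handlebody, and let $C\subset\partial H$ be a simple closed curve which does not bound a disc in $H$. Let $\Sigma$ be a compact connected oriented surface of positive genus with connected boundary. If $M$ is obtained by attaching $\Sigma\times I$ to $H$ along a neighborhood of $C$, then $S(M)$ is a free $\Lambda$-module.
\end{thm}

\begin{coro}
\label{coro:examples}
For each $g\geq2$, there is a compact 3-manifold $M_g$, with hyperbolic interior and connected incompressible boundary, such that $M_g$ contains a closed, two-sided, nonseparating, incompressible surface of genus $g$ and $S(M_g)$ is free.

If $g\geq3$, then every finite cover of $M_g$ has a free skein module. These covers contain arbitrarily many disjoint closed incompressible surfaces, no two of which are parallel and none of which is parallel to the boundary.
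\end{coro}

The manifold $M_g$ is a thickened closed surface of genus $g$ in which an annulus on the bottom has been glued to an annulus on the top.

We do not settle Przytycki's conjecture itself. Moreover, all of our manifolds have boundary, so its converse remains open for closed manifolds.

The proof uses several known ideas. We cut skein modules along surfaces as in Walker \cite{Wa06}. The modules $\Delta_k$ of Section \ref{sec:LinearIndependence} are the cell modules of Graham and Lehrer \cite{GL98}, with the twist left as a variable. Our reduced modules are a version of Muller's skein algebras of marked surfaces \cite{Mu16}. The threshold of genus two has a classical counterpart in the flatness of the map given by a product of at least two commutators (see \cite{Li93}). The main new step is Proposition \ref{propo:poly}. It says that the attaching curves act on the reduced module of the handlebody as the variables of a polynomial ring act on a free module.

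\section{Preliminary Remarks}
\label{sec:PreliminaryRemarks}

All modules and unadorned tensor products are over $\Lambda$. Given finitely many framed points in $\partial N$, the relative skein module is defined as above, using framed tangles which end at those points.

A \emph{simple diagram} in a compact oriented surface $\Sigma$ is a properly embedded 1-manifold with no contractible closed component, considered up to isotopy fixing its endpoints. We will make constant use of the following theorem. See \cite{Pr99} and \cite{SW07}.

\begin{thm}{(Przytycki)}
\label{thm:basis}
The skein module of $\Sigma\times I$, relative to a finite set of points in $\partial\Sigma\times\{\frac12\}$, is free on the simple diagrams with those endpoints.
\end{thm}

Let $N$ be a handlebody with finitely many disjoint discs chosen in $\partial N$. We call these discs \emph{spots}, and we fix a diameter in each. If $k$ assigns a number $k_p\geq0$ to each spot $p$, let $S(N;k)$ be the skein module relative to $k_p$ points on the diameter of each $p$. We write $|k|=\sum k_p$.

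Any two orientation-preserving embeddings of a finite union of discs in a connected oriented surface are isotopic. So we can always write $N=\Sigma\times I$ in such a way that each spot is $\alpha\times I$ for an arc $\alpha\subset\partial\Sigma$, with diameter $\alpha\times\{\frac12\}$.

A \emph{planar half-diagram} from $l$ to $k$ is a simple diagram in a rectangle, with $l$ points on the left and $k$ on the right, in which every left point is joined to a right point. For multi-indices $l$ and $k$, we take one such diagram for each spot. Gluing a planar half-diagram $h$ to the spots gives a map $S(N;l)\to S(N;k)$, which we write as $x\mapsto xh$.

\begin{defi}
The reduced module $\oS(N;k)$ is the quotient of $S(N;k)$ by the span of all $xh$, where $h$ is a planar half-diagram from some $l\neq k$ to $k$. We let $\oS(N)=\bigoplus_k\oS(N;k)$.
\end{defi}

A \emph{cap} of a simple diagram in $\Sigma$ is an arc which has both ends on one spot and is parallel into that spot.

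\begin{lem}
\label{lem:spots}
\begin{enumerate}
\item The simple diagrams without caps form a basis of $\oS(N)$.
\item Suppose that, for each $l$, we have a subset of $S(N;l)$ which projects bijectively to a basis of $\oS(N;l)$. Then the elements $xh$, with $x$ in one of these subsets and $h$ a planar half-diagram ending at $k$, form a basis of $S(N;k)$.
\item A framed braid glued to a spot $p$ acts on $\oS(N;k)$ by a unit of $\Lambda$, which depends only on the braid.
\end{enumerate}
\end{lem}

\noindent {\em Proof.} Each simple diagram is uniquely $xh$, where $x$ has no caps and $h$ is a planar half-diagram. This proves (1). It also shows that, if we filter $S(N;k)$ by the spans of the $xh$ with $x\in S(N;l)$ and $|l|\leq n$, then the $n$th quotient is $\bigoplus_{|l|=n}\bigoplus_h\oS(N;l)$. This proves (2).

For (3), expand the braid in simple diagrams of the rectangle. The coefficient of the identity is $\pm A^j$ for some $j$. Every other diagram has a cap on the right, and so does its product with any diagram glued on its left or right. \qed
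\medskip

Let $e$ be an embedded arc in $\partial N$ whose ends lie on the boundaries of spots and whose interior misses the spots. It defines an \emph{arc operator} on $\oS(N)$, also denoted by $e$. Push a tangle away from a collar of $\partial N$, except for its strands over the spots. Add a copy of $e$ in the collar, with its ends running out to the two spots. Finally, slide the endpoints within these spots onto the diameters, in a way which depends only on the number of endpoints there.

Caps are carried to combinations of tangles with caps, so the operator is well defined. By Lemma \ref{lem:spots}(3), other choices of slides, framing or diameters change it only by units. These units depend only on the numbers of points in the spots at the ends of $e$. Disjoint arcs with no spot in common give commuting operators.

Next we consider annuli. Fix a short arc $J\subset S^1$. Let $\cC(l,k)$ be the skein module of $(S^1\times[0,1])\times I$, relative to $l$ points in $J\times\{0\}$ and $k$ points in $J\times\{1\}$. We call these the left and right points. Concatenation $\cC(j,l)\otimes\cC(l,k)\to\cC(j,k)$ makes $\cC$ a category, the annular Temperley--Lieb category. An arc which joins a left point to a right point is a \emph{through strand}.

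Planar half-diagrams, drawn in $J\times[0,1]$, belong to $\cC$. Let $c\in\cC(l,l+2)$ consist of $l$ horizontal strands together with an arc which joins the first and last right points around the back of the annulus. A \emph{half-diagram} from $l$ to $k$ is a diagram $c^th\in\cC(l,k)$, where $t\geq0$ and $h$ is a planar half-diagram from $l+2t$ to $k$. The only half-diagram from $k$ to $k$ is the identity.

\begin{lem}
\label{lem:factor}
A simple diagram $d\in\cC(j,k)$ with $l$ through strands can be written as $d'\eta$, where $d'\in\cC(j,l)$ and $\eta$ is a half-diagram from $l$ to $k$.
\end{lem}

\noindent {\em Proof.} An arc with both ends on the right is parallel to an arc of the right circle, which either lies in $J$ or contains $S^1\setminus J$. The arcs of the second kind are nested, and they give $c^t$. Those of the first kind give $h$. Push the remainder of $d$, including any winding of the through strands, to the left. \qed
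\medskip

Let $\Sigma$ be a compact connected oriented surface of positive genus with connected boundary. Call a simple diagram in $\Sigma$ \emph{essential} if none of its arcs or closed curves is parallel to $\partial\Sigma$. Consider the essential diagrams with $k$ endpoints, up to isotopies which may slide the endpoints around $\partial\Sigma$. Choose one diagram from each class, with its endpoints in standard position, and let $Y(k)$ be the resulting set.

\begin{lem}
\label{lem:page}
Each simple diagram in $\Sigma$ with $l$ endpoints is uniquely $dy$, where $y\in Y(k)$ for some $k$, and $d\in\cC(l,k)$ is a simple diagram with $k$ through strands, drawn in a collar of $\partial\Sigma$.
\end{lem}

\noindent {\em Proof.} Push the boundary-parallel components into the collar. The other components determine $y$, and the diagram then has the stated form. Two choices of $d$ can differ only by shifting the right ends of the through strands around the circle, say by $t$ places. In that case $k>0$, and $y$ is fixed by this shift. Hence $y$ is fixed by its $k$th power, which is the $t$th power of the Dehn twist about $\partial\Sigma$.

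Close up an arc of $y$ along the boundary, to obtain $\gamma\in\pi_1(\Sigma)$. Then $\gamma$ commutes with the $t$th power of the boundary loop. That loop generates a maximal cyclic subgroup of a free group. If $t\neq0$, then $\gamma$ lies in this subgroup, and the arc is boundary-parallel. So $t=0$. \qed
\medskip

We can now state the result from which both theorems follow.

\begin{defi}
\label{defi:clean}
Disjoint simple closed curves $C_1,\dots,C_m$ in the boundary of a handlebody $H$ are \emph{cleanly cut} if there is a union $\cD$ of disjoint properly embedded discs in $H$, transverse to the curves, such that
\begin{enumerate}
\item each $C_i$ meets $\cD$;
\item each disc meets at most one of the $C_i$;
\item no component of $C_i\setminus\cD$ has both ends on the same side of the same disc.
\end{enumerate}
\end{defi}

\begin{thm}
\label{thm:clean}
Let $C_1,\dots,C_m\subset\partial H$ be cleanly cut. Let $\Sigma_1,\dots,\Sigma_m$ be compact connected oriented surfaces of positive genus with connected boundary. If $M$ is obtained by attaching each $\Sigma_i\times I$ to $H$ along a neighborhood of $C_i$, then $S(M)$ is free.
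\end{thm}

\noindent {\em Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:clean}.} Let $P_1,\dots,P_m$ be the bases of the pages. Choose a once-punctured torus $\Sigma_i$ in the interior of $P_i$, so that the closure $Q_i$ of its complement still contains a once-punctured torus. Let $H^+$ be the union of the given handlebody with the parts of the pages over the $Q_i$.

The circle $\partial\Sigma_i\subset\partial Q_i$ is not attached to the handlebody. So $Q_i$ is built from a collar of its attached circles by adding 1-handles only, and $H^+$ is a handlebody. Let $C_i\subset\partial H^+$ be the core of the annulus over $\partial\Sigma_i$. Then $M$ is obtained by attaching the $\Sigma_i\times I$ to $H^+$ along the $C_i$.

Since $Q_i$ contains a once-punctured torus, it contains two disjoint arcs whose endpoints lie on $\partial\Sigma_i$ and alternate. The two discs over these arcs meet no $C_j$ other than $C_i$. They cut $C_i$ into four arcs, each of which joins one disc to the other. So the $C_i$ are cleanly cut. \qed
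\medskip

\noindent {\em Proof of Theorem \ref{thm:one}, assuming Theorem \ref{thm:clean}.} We use the usual wave argument, which goes back to Whitehead \cite{Wh36}. We may assume that $H$ is connected. Among the systems of discs which cut $H$ into a single ball, choose $\cD$ to meet $C$ in the fewest points. It does meet $C$, since $C$ bounds no disc.

Each $D$ in $\cD$ has two copies $D^\pm$ on the boundary of the ball. Suppose that an arc $\omega$ of $C\setminus\cD$ has both ends on $D^+$. It divides the complement of $D^+$ in the sphere into two discs, and one of these, $E$, contains $D^-$. Push $\partial E$ slightly into $E$. The resulting curve separates $D^+$ from $D^-$, and it meets $C$ in at most $|C\cap D|-2$ points. Replacing $D$ by a disc which it bounds gives a new system with fewer intersections, a contradiction. So $C$ is cleanly cut. \qed

\section{Spanning}
\label{sec:Spanning}

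In this section and the next, we use the notation of Theorem \ref{thm:clean}. We will construct a spanning set for $S(M)$, and then show that it is a basis.

From now on, $\cC$ denotes the tensor product of $m$ copies of the annular category, one for each attaching annulus. Indices such as $k$, $l$ and $t$ are $m$-tuples. Diagrams and half-diagrams in $\cC$ are $m$-tuples as well, and $Y(k)$ is the product of the sets $Y(k_i)$ for the surfaces $\Sigma_i$.

The rectangle $J\times I$ in the $i$th attaching annulus is a spot $p_i$ on $H$, which misses $\cD$ and whose diameter lies on $C_i$. Let $\cX(k)=S(H;k)$. Let $\cY(k)$ be the skein module of $\bigsqcup_i\Sigma_i\times I$, relative to the corresponding points. Gluing on collars makes $\cX$ a right $\cC$-module and $\cY$ a left $\cC$-module.

The gluing formula for skein modules (\cite{Wa06}; see also \cite{GJS23}) states that
\begin{equation}
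\label{eq:glue}
S(M)=\cX\otimes_\cC\cY=\Big(\bigoplus_k\cX(k)\otimes\cY(k)\Big)\Big/\big(xd\otimes y-x\otimes dy\big).
\end{equation}
Indeed, any link can be made to cross the annuli at standard points. The skein relations can be moved off the annuli, and any isotopy is a composition of isotopies in the pieces and in a collar of the annuli.

The diagram $c$ in the $i$th annulus acts on $\oS(H)$ as the arc operator of $C_i\setminus p_i$. We call this operator $c_i$. The operators $c_1,\dots,c_m$ commute.

\begin{propo}
\label{propo:poly}
The module $\oS(H)$ is free over the polynomial ring $\Lambda[c_1,\dots,c_m]$, with a homogeneous basis.
\end{propo}

Before proving this, we need a little algebra. Let $V$ be a module graded by tuples of nonnegative integers, and let $x_1,\dots,x_m$ be commuting homogeneous endomorphisms of $V$. Call $(x_1,\dots,x_m)$ \emph{regular} if its Koszul complex on $V$ has no homology in positive degrees and each homogeneous component of $V/\sum x_iV$ is free over $\Lambda$.

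\begin{lem}
\label{lem:koszul}
\begin{enumerate}
\item Suppose that each $x_i$ raises the total degree. Then $(x_1,\dots,x_m)$ is regular if and only if $V$ is free over $\Lambda[x_1,\dots,x_m]$, with a homogeneous basis.
\item Suppose that $x_1=yy'$, where $y$ and $y'$ are homogeneous and commute with $x_2,\dots,x_m$. If $(y,x_2,\dots,x_m)$ and $(y',x_2,\dots,x_m)$ are regular, then so is $(x_1,\dots,x_m)$.
\end{enumerate}
\end{lem}

\noindent {\em Proof.} In (1), freeness clearly implies regularity. Conversely, lift a homogeneous basis of $V/\sum x_iV$. This gives a map to $V$ from a free $\Lambda[x_1,\dots,x_m]$-module, which is onto by induction on degree. If $K$ is its kernel, then $K/\sum x_iK$ is the first Koszul homology of $V$, and so is zero. By induction on degree, $K=0$.

In (2), the three Koszul complexes are the cones of $y'$, $yy'$ and $y$ acting on the Koszul complex of $(x_2,\dots,x_m)$. These cones form an exact triangle. So the middle one has no homology in positive degrees, and its homology in degree zero is an extension of free modules. \qed
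\medskip

\noindent {\em Proof of Proposition \ref{propo:poly}.} Cut $H$ along $\cD$ to obtain a handlebody $H'$. Its spots are the $p_i$ and the two copies $D^\pm$ of each disc $D$. Let $V=\oS(H')$. Let $W\subset V$ be the sum of the homogeneous components in which $D^+$ and $D^-$ have the same number of points, for every $D$.

The proof has three steps.
\medskip

Step 1: the graded module.

Filter $\oS(H)$ by letting $F_n$ be the span of the tangles which meet $\cD$ in at most $n$ points. We claim that gluing induces an isomorphism
$$W\longrightarrow\bigoplus_nF_n/F_{n-1}.$$
The map is well defined, since a cap at $D^\pm$ can be pushed across $D$ to remove two intersections.

Choose a product structure on $H'$ as in Section \ref{sec:PreliminaryRemarks}, so that $D^+$ and $D^-$ are identified preserving the $I$ coordinate. Then $H=\Sigma\times I$, and $\cD$ lies over a system of arcs in $\Sigma$. Smoothing crossings does not increase the number of intersections with these arcs. So $F_n$ has as a basis the simple diagrams without caps whose minimal intersection number with the arcs is at most $n$.

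A simple diagram is in minimal position exactly when it forms no bigon with the arcs, and this position is unique up to isotopies preserving the arcs. Thus gluing carries the basis of $W$ given by Lemma \ref{lem:spots}(1) bijectively to a basis of the graded module. This proves the claim.
\medskip

Step 2: the leading term of $c_i$.

Let $w_i=|C_i\cap\cD|$. Then $c_iF_n\subset F_{n+w_i}$, so $c_i$ induces an operator $\bar c_i$ on $W$. The arc $C_i\setminus p_i$ is cut by $\cD$ into arcs $e_{i,0},\dots,e_{i,w_i}$ in $\partial H'$. By conditions (1) and (3) of Definition \ref{defi:clean}, each of these joins two different spots. Say that the spots they meet \emph{belong to} $C_i$. By condition (2), no spot belongs to two curves.

The operator $\bar c_i$ adds all of these arcs at once. Adding them one at a time gives the same tangle, up to framings and braids in the spots which belong to $C_i$. So, by Lemma \ref{lem:spots}(3), $\bar c_i$ is the restriction to $W$ of an operator
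$$c_i'=u_i\,e_{i,0}\,e_{i,1}\cdots e_{i,w_i}$$
on $V$. Here $u_i$ acts on each homogeneous component by a unit, which depends only on the numbers of points in the spots belonging to $C_i$. Every factor of $c_i'$ commutes with every factor of $c_j'$ when $j\neq i$.
\medskip

Step 3: regularity.

We show that $(c_1',\dots,c_m')$ is regular on $V$. By Lemma \ref{lem:koszul}(2), applied in each position, it is enough to treat the tuples obtained by choosing one factor from each $c_i'$. If some $u_i$ is chosen, the Koszul complex is contractible. So suppose that we have chosen arcs $e_1,\dots,e_m$.

These arcs are disjoint, each joins two different spots, and no two share a spot. Hence $e_i$ and its two spots have a disc neighborhood in $\partial H'$, and these $m$ discs can be taken disjoint from each other and from the remaining spots. We may therefore choose a new product structure $H'=\Sigma'\times I$ in which the two spots of $e_i$ are consecutive along $\partial\Sigma'$ and $e_i$ is the segment of $\partial\Sigma'\times\{\frac12\}$ between them. This may require new diameters, which changes the operators only by units, as before.

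Now $e_i$ simply adds to a diagram an arc parallel to this segment. Each simple diagram without caps is uniquely $e_1^{t_1}\cdots e_m^{t_m}x$, where $x$ has no caps and no arc parallel to any of the segments. So $V$ is free over $\Lambda[e_1,\dots,e_m]$, and $(e_1,\dots,e_m)$ is regular.
\medskip

By Lemma \ref{lem:koszul}(1), $V$ is free over $\Lambda[c_1',\dots,c_m']$ with a homogeneous basis. Each $c_i'$ preserves the difference between the numbers of points in $D^+$ and $D^-$. So the basis elements which lie in $W$ form a basis of $W$ over $\Lambda[\bar c_1,\dots,\bar c_m]$. The filtration is exhaustive and starts at $n=0$, so their lifts form a basis of $\oS(H)$ over $\Lambda[c_1,\dots,c_m]$. \qed
\medskip

Lift the elements of this basis which lie in $\oS(H;l)$ to a subset $B(l)\subset\cX(l)$.

\begin{lem}
\label{lem:standard}
The elements $b\eta$, where $b\in B(l)$ for some $l$ and $\eta$ is a half-diagram from $l$ to $k$, form a basis of $\cX(k)$.
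\end{lem}

\noindent {\em Proof.} By Proposition \ref{propo:poly}, the elements $bc^t$ project to a basis of $\oS(H)$. Apply Lemma \ref{lem:spots}(2). \qed

\begin{propo}
\label{propo:span}
$S(M)$ is spanned by the elements $b\otimes y$ with $b\in B(k)$ and $y\in Y(k)$ for some $k$.
\end{propo}

\noindent {\em Proof.} We show, by induction on $|l|$, that the image of $\cX(l)\otimes\cY(l)$ lies in the span of these elements. By Lemma \ref{lem:standard}, it is enough to consider $b\eta\otimes w$, where $w$ is a simple diagram. If $\eta$ is not the identity, then $b\eta\otimes w=b\otimes\eta w$, and we have lowered $|l|$.

Otherwise $b\in B(l)$. Write $w=dy$ with $y\in Y(k)$, as in Lemma \ref{lem:page}, so that $b\otimes w=bd\otimes y$. If $k\neq l$, we have again lowered $|l|$. If $k=l$, expand $bd$ by Lemma \ref{lem:standard}. Each term is either one of the listed elements or of the kind already treated. \qed

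\section{Linear Independence}
\label{sec:LinearIndependence}

\begin{propo}
\label{propo:indep}
The elements $b\otimes y$ of Proposition \ref{propo:span} are linearly independent in $S(M)$.
\end{propo}

We will filter $\cY$, and show that the filtration stays exact when we tensor with $\cX$.

For each $k$, let $P_k=\cC(-,k)$. This is a projective left $\cC$-module, and $\cX\otimes_\cC P_k=\cX(k)$. Let $J_k\subset P_k$ be the submodule spanned by the simple diagrams which have fewer than $k_i$ through strands in the $i$th annulus, for some $i$. Let $\Delta_k=P_k/J_k$. It has a basis consisting of the simple diagrams with $k$ through strands.

\begin{lem}
\label{lem:tor}
We have $\mathrm{Tor}_1^\cC(\cX,\Delta_k)=0$, and $\cX\otimes_\cC\Delta_k$ is free on the image of $B(k)$.
\end{lem}

\noindent {\em Proof.} These two modules are the kernel and the cokernel of the map
$$\mu:\cX\otimes_\cC J_k\longrightarrow\cX(k).$$
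Let $E\subset\cX\otimes_\cC J_k$ be the span of the elements $b\otimes\eta$, where $b\in B(l)$, $l\neq k$, and $\eta$ is a half-diagram from $l$ to $k$. We claim that $E=\cX\otimes_\cC J_k$.

Consider $x\otimes d$, where $d$ is a simple diagram in $J_k$ with $l$ through strands. We use induction on $|l|$. By Lemma \ref{lem:factor}, $d=d'\eta$. The half-diagram $\eta$ itself lies in $J_k$, so $x\otimes d=xd'\otimes\eta$. By Lemma \ref{lem:standard}, $xd'$ is a combination of elements $b\eta'$. If $\eta'$ is the identity, then $b\otimes\eta\in E$. Otherwise $b\eta'\otimes\eta=b\otimes\eta'\eta$, and $\eta'\eta$ is a simple diagram with fewer through strands than $d$. This proves the claim.

The map $\mu$ sends the generators $b\otimes\eta$ of $E$ to distinct members of the basis in Lemma \ref{lem:standard}. The members which are missed are exactly those of $B(k)$. Hence $\mu$ is injective, and its cokernel is as stated. \qed
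\medskip

\noindent {\em Proof of Proposition \ref{propo:indep}.} Let $\cY_n\subset\cY$ be the submodule generated by the $\cY(l)$ with $|l|\leq n$. By Theorem \ref{thm:basis} and Lemma \ref{lem:page}, $\cY$ has a basis consisting of the elements $dy$, where $y\in Y(k)$ and $d$ has $k$ through strands.

If $y\in Y(k)$ and $d\in J_k$, then $dy\in\cY_{|k|-1}$, by Lemma \ref{lem:factor}. It follows by induction on $n$ that $\cY_n$ is spanned by the basis elements $dy$ with $|k|\leq n$. It also follows that $d\mapsto dy$ induces a map $\Delta_k\to\cY_{|k|}/\cY_{|k|-1}$. Comparing bases, we obtain exact sequences of $\cC$-modules
$$0\longrightarrow\cY_{n-1}\longrightarrow\cY_n\longrightarrow\bigoplus_{|k|=n}\ \bigoplus_{y\in Y(k)}\Delta_k\longrightarrow0.$$

By Lemma \ref{lem:tor}, these remain exact after tensoring with $\cX$. Thus $\cX\otimes_\cC\cY_{n-1}$ embeds in $\cX\otimes_\cC\cY_n$, and the quotient is free on the elements $b\otimes y$ with $b\in B(k)$, $y\in Y(k)$ and $|k|=n$. Tensor products commute with direct limits, so by \eqref{eq:glue}, $S(M)$ is the increasing union of the modules $\cX\otimes_\cC\cY_n$. The result follows. \qed
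\medskip

Hence, $S(M)$ is free on the set $\bigsqcup_kB(k)\times Y(k)$. This proves Theorem \ref{thm:clean}, and with it Theorems \ref{thm:main} and \ref{thm:one}.

\section{Examples}
\label{sec:Examples}

\noindent {\em Proof of Corollary \ref{coro:examples}.} Let $F$ be a closed oriented surface of genus $g\geq2$. Let $T\subset F$ be a once-punctured torus, and let $a,b\subset T$ be simple closed curves which cross once. Form $M_g$ from $F\times I$ by identifying annular neighborhoods of $a\times\{0\}$ and $b\times\{1\}$, reversing orientation. Its boundary is connected, and
$$\pi_1(M_g)=\langle\pi_1(F),s\mid sas^{-1}=b^{\pm1}\rangle.$$
The group $\pi_1(F)$ injects into this HNN extension. So $F\times\{\frac12\}$ is incompressible. It is also two-sided and nonseparating, and in particular it is not parallel to the boundary.

We first check that $S(M_g)$ is free. Let $H$ be the image of $T\times I$ in $M_g$. Choose a proper arc in $T$ which crosses $b$ once and misses $a$. The disc over this arc meets the upper annulus in a single spanning arc and misses the lower annulus. So $T\times I$ is a boundary connected sum of two solid tori. One of them is a collar of the upper annulus, and the other contains the lower annulus in its boundary. The identification absorbs the first solid torus into the second, and the connecting tube becomes a 1-handle. Thus $H$ is a handlebody of genus two.

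The manifold $M_g$ is obtained from $H$ by attaching a page of genus $g-1$ along $C=\partial T\times\{\frac12\}$. This curve is nontrivial in $\pi_1(M_g)$, so it bounds no disc in $H$. By Theorem \ref{thm:one}, $S(M_g)$ is free.

Next we check the geometric properties. The manifold $M_g$ is irreducible, since cutting it along an incompressible annulus gives $F\times I$. If its boundary were compressible, then $\pi_1(M_g)$ would be a nontrivial free product. After a conjugation, the freely indecomposable group $\pi_1(F)$ would lie in one factor. The element $s$ conjugates one nontrivial element of that factor to another, so it would lie in the same factor. This is impossible, as $\pi_1(F)$ and $s$ generate the group.

The elements $a$ and $b$ generate maximal cyclic subgroups of $\pi_1(F)$, and these subgroups are not conjugate. So, in the Bass--Serre tree of the extension, the stabilizers of two distinct adjacent edges meet trivially. A subgroup $\Z^2$ cannot fix a vertex, since $\pi_1(F)$ contains no $\Z^2$. It would therefore preserve a line, and some nontrivial element would fix that line pointwise, which we have just excluded. Hence $M_g$ is atoroidal, and its interior is hyperbolic by Thurston's theorem for Haken manifolds \cite{Th82}.

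Finally, suppose that $g\geq3$, so that the page has genus at least two. A finite cover of a handlebody is a handlebody, and a connected finite cover of a once-punctured torus has positive genus. So every finite cover of $M_g$ satisfies the hypothesis of Theorem \ref{thm:main}. The $n$-fold cyclic cover dual to $F$ contains $n$ disjoint nonseparating lifts of $F$. Each region between them meets the boundary, so no two of them are parallel. \qed
\medskip

\noindent {\bf Remark} The restriction to $g\geq2$ is necessary, since a nonseparating sphere or torus always gives torsion. Our method says nothing about separating tori, or about closed manifolds. It depends on Lemma \ref{lem:page}, which is false when the page is a 2-handle.

\end{document}
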